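\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{LINEAR STABILITY OF THE MAZUR-ULAM PROPERTY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are absolute constants $C$ and $\delta_0>0$ with the following property. If an $\eps$-isometry between the unit spheres of two real Banach spaces has $\delta_0$-dense range, then its range is $C\eps$-dense and its homogeneous extension is additive on the unit ball up to $C\eps$. The order in $\eps$ is optimal. For $\eps=0$ this weakens the surjectivity hypothesis in the recent solution of Tingley's problem, which our proof uses. As an application, the Gromov-Hausdorff distances between unit spheres and between unit balls are Lipschitz equivalent, both to each other and to the quasi-Banach Kadets distances of Kalton and Ostrovskii.
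\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam, an isometry of one real normed space onto another is affine. Mankiewicz \cite{Ma} showed that an isometry between the unit balls is already enough, and Tingley \cite{Ti} asked in 1987 whether the unit spheres suffice. Following Cheng and Dong \cite{CD}, a Banach space has the \emph{Mazur-Ulam property} (MUP) if each isometry of its unit sphere onto the unit sphere of a Banach space extends linearly.

Kadets and Mart\'{\i}n \cite{KM} established the MUP for finite-dimensional polyhedral spaces. Tan, Huang and Liu \cite{THL} established it for local-GL-spaces, a class which contains all lush spaces. Later it was obtained for unital $C^*$-algebras by Mori and Ozawa \cite{MO} and for all planes by Banakh \cite{Ba}. Nakamura and Tanaka \cite{NT} proved that finite-dimensional spaces with isometric spheres are linearly isometric. Finally, a preprint of OpenAI from September 2026, which comes with a Lean formalization, shows that every Banach space has the MUP.

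\begin{theorem}[{\cite[Theorem 1.1]{OA}}]\label{exact}
Let $E,F$ be nonzero real Banach spaces with unit spheres $S_E,S_F$. The positively homogeneous extension of a surjective isometry $T:S_E\to S_F$ is a surjective linear isometry.
\end{theorem}

We relax both hypotheses of this theorem. A map $T:S_E\to S_F$ and its extension $x\mapsto\|x\|T(x/\|x\|)$, $0\mapsto0$, will be denoted by the same letter.

\begin{definition}
Let $\eps\ge0$. A map $T:S_E\to S_F$, not necessarily continuous, is an \emph{$\eps$-isometry} if $\big|\|Tx-Ty\|-\|x-y\|\big|\le\eps$ for all $x,y\in S_E$. We put
\begin{align*}
\delta(T)&=\sup\{\operatorname{dist}(y,T(S_E)):y\in S_F\},\\
M(T)&=\sup\{\|T(x+y)-Tx-Ty\|:\|x\|,\|y\|\le1\}.
\end{align*}
\end{definition}

For maps defined on the whole space, the stability problem of Hyers and Ulam was solved by Gruber \cite{Gr} and Gevirtz \cite{Ge}, and surjectivity can be weakened considerably \cite{SV}. These results depend on the behavior of the map at infinity. Approximate isometries of spheres have been studied in special spaces. See Liu and Zhang \cite{LZ}, and Vestfrid \cite{Ve}, who treats $\ell_2^n$ and $\ell_\infty^n$.

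In general an $\eps$-isometry of spheres is not close to any linear map (Example \ref{ex2}), so the quantity to estimate is $M(T)$. For unit balls, Kalton and Ostrovskii \cite[Lemma 3.4]{KO} obtained approximate additivity, without a rate, by means of ultraproducts. Their argument and Theorem \ref{exact} show that $M(T)\to0$ when $\eps\to0$ and $\delta(T)\to0$. On the other hand, every $T$ is a $2M(T)$-isometry. The best that one can hope for is therefore a positive answer to the following.

\begin{problem}
Is there a constant $C$, independent of the spaces, such that $M(T)\le C\eps$ for all surjective $\eps$-isometries $T:S_E\to S_F$?
\end{problem}

We solve this problem, and we need much less than surjectivity. Our main result, Theorem \ref{main}, gives absolute constants $C$ and $\delta_0>0$ such that every $\eps$-isometry between unit spheres satisfies
\[
\delta(T)\le\delta_0\quad\Longrightarrow\quad M(T)\le C\eps\ \text{ and }\ \delta(T)\le C\eps .
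\]
In particular, an isometric embedding of spheres with $\delta_0$-dense range is surjective and linear. It also follows that the unspecified function in \cite[Theorem 3.6]{KO} can be taken linear. The proof is by contradiction and gives no numerical values for $C$ and $\delta_0$. It uses Theorem \ref{exact} twice and is not a new proof of that theorem.

In Section 2 we introduce a linearized problem and show that all its solutions are linear. In Section 3 we show that a sequence of maps with $\eps/M(T)\to0$ would produce a nonlinear solution.

All spaces are real and nonzero, $B_E$ is the closed unit ball, and $B(x,r)$ is the closed ball with center $x$ and radius $r$. The letter $K$ denotes absolute constants, which may change from line to line. For $z\ne0$ let $J(z)=\{\phi\in S_{E^*}:\phi(z)=\|z\|\}$. We use three standard facts.
\begin{enumerate}
\item[(J1)] $(\phi-\psi)(y-z)\ge0$ for $\phi\in J(y)$ and $\psi\in J(z)$.
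\item[(J2)] If $0\notin[y,z]$, then $\|y\|-\|z\|=\phi(y-z)$ for some $c\in[y,z]$ and $\phi\in J(c)$.
\item[(J3)] If $\phi(w)=0$ for all $\phi\in J(z)$, then $\|z+tw\|=\|z\|+o(t)$ as $t\to0$.
\end{enumerate}
For a map $\Phi$ between vector spaces we write
\[
\Delta(x,y)=\Delta_\Phi(x,y)=\Phi(x)-\Phi(y)-\Phi(x-y).
\]
Direct expansion gives
\begin{equation}\label{cocycle}
\begin{split}
\Delta(x,y)&=\Delta(x,x-y),\\
\Delta(x,y)&=\Delta(x,z)+\Delta(z,y)-\Delta(x-y,z-y).
\end{split}
\end{equation}
Ultraproducts are taken along a fixed free ultrafilter $\U$ on $\mathbb N$, and $[x_n]$ is the class of the sequence $(x_n)$.

\section{Infinitesimal isometries}

This section is devoted to the linearized problem. We prove that its solutions are differentiable along the sphere, and then integrate them to exact isometries.

\begin{definition}
A positively homogeneous map $\xi:E\to E$ is an \emph{infinitesimal isometry} with constant $L$ if
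\begin{enumerate}
\item[(I1)] $\|\Delta_\xi(x,y)\|\le L\|x-y\|$ for all $x,y\in E$;
\item[(I2)] for all distinct $x,y\in S_E$, some $\phi\in J(x-y)$ vanishes at $\Delta_\xi(x,y)$.
\end{enumerate}
\end{definition}

The map $\xi$ need not be bounded on $S_E$. However, (I1) and \eqref{cocycle} show that $\Delta_\xi$ is $2L$-Lipschitz in each variable.

We start with four lemmas which will also serve in Section 3. For $\|a\|<1$ and $z\neq0$, let $\pi(a,z)$ be the unique point where the ray $a+\R_+z$ meets $S_E$. A \emph{chord} is a segment with distinct endpoints in $S_E$. It is \emph{$d$-deep} if it meets $(1-d)B_E$.

\begin{lemma}\label{ray}
For $0<d<1$, the map $\pi$ is Lipschitz on $\{\|a\|\le1-d,\ \|z\|\ge d\}$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
It is enough to consider unit directions $z,z'$. Write $\pi(a,z)=a+\lambda z$ and $\pi(a',z')=a'+\lambda'z'$, where we may assume $\lambda\le\lambda'\le2$. Put $\theta=\|a-a'\|+2\|z-z'\|$. The convex function $t\mapsto\|a+tz\|$ has slope at least $d/2$ beyond $\lambda$, and it is at most $1+\theta$ at $\lambda'$. Hence $\lambda'-\lambda\le2\theta/d$, and the two points are within $3\theta/d$.
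\end{proof}

\begin{lemma}\label{cone}
Given $k\in S_E$ and $w\in E$, there are $b\in\frac34B_E$ and $\sigma\in\{-1,1\}$ such that $\sigma\phi(w)\ge\|w\|/6$ whenever $z\in B(b-k,\frac1{16})$ and $\phi\in J(z)$.
\end{lemma}

\begin{proof}
Assume $\|w\|=1$, and choose $t>0$ with $\max_\pm\|k/2\pm tw\|=3/4$. Then $t\le3/4$. Choose $\sigma$ with $\|k/2-\sigma tw\|=3/4$, and put $b=k/2+\sigma tw$. We have $\|b-k\|=3/4$ and $\|b-k-\sigma tw\|=1/2$. Therefore $\sigma t\phi(w)\ge\|z\|-\|z-\sigma tw\|\ge1/8$.
\end{proof}

The next lemma expresses an averaged derivative through boundary values. An averaging of this kind, applied to maximal minors, is the main tool of \cite{NT}. Let $V$ be a normed space of dimension $m<\infty$ and let $e\in S_V$. Each point $s$ of the open unit ball of $V/\R e$ is a line in $V$. It carries a chord $[y_s,x_s]$ with $x_s-y_s=\ell_se$ and $\ell_s>0$. Let $ds$ be normalized volume on this ball. Since $\ell_s\ge2(1-\|s\|)$,
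\begin{equation}\label{length}
\int\ell_s\,ds\ge2/m .
\end{equation}

\begin{lemma}\label{average}
Let $Z$ be a Banach space and let $g:S_V\to Z$ be a bounded Borel map with separable range. There is a linear map $A:V\to Z$ such that
\[
Ae=\frac{\int(g(x_s)-g(y_s))\,ds}{\int\ell_s\,ds}\qquad\text{for all }e\in S_V.
\]
\end{lemma}

\begin{proof}
Fix a Euclidean structure on $V$, let $\nu$ be the outer unit normal of $B_V$, and put
\[
Au=\frac1{\operatorname{vol}B_V}\int_{S_V}\langle u,\nu\rangle\,g\,d\mathcal H^{m-1}.
\]
Projecting $S_V$ and $B_V$ orthogonally along $e$ gives the formula.
\end{proof}

\begin{lemma}\label{limit}
Let $\bE,\bF$ be the ultraproducts of $(E_n)$ and $(F_n)$. Suppose that the maps $\Phi_n:E_n\to F_n$ are positively homogeneous and that
\[
\lim_\U\|\Delta_{\Phi_n}(x_n,y_n)\|\le L\lim_\U\|x_n-y_n\|
\]
for all bounded sequences $(x_n),(y_n)$. Then some positively homogeneous $\Phi:\bE\to\bF$ satisfies $\Delta_\Phi([x_n],[y_n])=[\Delta_{\Phi_n}(x_n,y_n)]$ for all such sequences.
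\end{lemma}

\begin{proof}
By \eqref{cocycle}, the class $[\Delta_{\Phi_n}(x_n,y_n)]$ depends only on $[x_n]$ and $[y_n]$. Using a Hamel basis, choose a bounded representative $(x_n)$ of each $x\in\bE$ which depends linearly on $x$. The vector space of all sequences in $\prod F_n$, modulo those tending to $0$ along $\U$, contains $\bF$. Let $Q$ be an algebraic linear projection onto $\bF$, and put $\Phi(x)=Q[\Phi_n(x_n)]$.
\end{proof}

For the rest of the section, $\xi$ is an infinitesimal isometry of $E$ and $\Delta=\Delta_\xi$. After scaling, we assume $L=1$. We first show that every supporting functional works in (I2), and that $\xi$ becomes Lipschitz after a linear correction in $E^{**}$. The passage to the bidual is a classical device of Lindenstrauss (see \cite[Chapter 7]{BL}).

\begin{proposition}\label{eta}
We have $\phi(\Delta(x,y))=0$ for all distinct $x,y\in S_E$ and all $\phi\in J(x-y)$. Moreover, there is a positively homogeneous $2$-Lipschitz map $\eta:E\to E^{**}$ such that $\Delta_\eta=\Delta$, $\|\eta(u)\|\le\|u\|$, and
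\begin{align}
\phi(\eta(u))&=0&&(u\ne0,\ \phi\in J(u)),\label{k1}\\
\phi(\eta(x)-\eta(y))&=0&&(x\ne y\in S_E,\ \phi\in J(x-y)).\label{k2}
\end{align}
\end{proposition}

\begin{proof}
Put $z=x-y$ and $w=\Delta(x,y)+w'$, where all members of $J(z)$ vanish at $w'$. Suppose that there are $x_t,y_t\in S_E$, tending to $x,y$ as $t\to0$, such that
\begin{equation}\label{vary}
x_t-y_t\ \text{ is a positive multiple of }\ z+tw+o(t).
\end{equation}
We claim that the first assertion then holds for $x,y$. Take $\phi_t\in J(x_t-y_t)$ as in (I2). The weak$^*$ cluster points of $\phi_t$ as $t\to0$ lie in $J(z)$, and $\Delta$ is continuous, so $\phi_t(w)\to0$. For $\phi\in J(z)$, (J1) gives $(\phi_t-\phi)(tw+o(t))\ge0$. Using both signs of $t$ we get $\phi(w)=0$, which proves the claim.

If $[y,x]$ contains a point $a$ with $\|a\|<1$, then \eqref{vary} holds with $w'=0$, $x_t=\pi(a,z+tw)$ and $y_t=\pi(a,-z-tw)$. So the first assertion holds for such chords.

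Let $V\subset E$ be finite-dimensional. Expansion in a basis and (I1) show that $\xi$ is bounded on $B_V$, and hence Lipschitz on $V$. Let $A_V$ be given by Lemma \ref{average} for $g=\xi|_{S_V}$, and put $\eta_V=\xi|_V-A_V$. For $e\in S_V$,
\[
\eta_V(e)=-\frac{\int\Delta(x_s,y_s)\,ds}{\int\ell_s\,ds}.
\]
Thus $\|\eta_V(u)\|\le\|u\|$, and $\eta_V$ satisfies \eqref{k1} on $V$.

For an arbitrary chord take $V=\operatorname{span}\{x,y\}$, and let $x_t,y_t$ be the normalizations of $x+t\eta_V(x)$ and $y+t\eta_V(y)$. By (J3), condition \eqref{vary} holds with $w'=\eta_V(z)$. This proves the first assertion.

Finally, let $\eta(u)$ be the weak$^*$ limit of $\eta_V(u)$ along an ultrafilter refining the order filter on the finite-dimensional subspaces. Then $\Delta_\eta=\Delta$, $\|\eta(u)\|\le\|u\|$, and \eqref{k1} holds. The identity $\eta(x)-\eta(y)=\Delta(x,y)+\eta(x-y)$ gives \eqref{k2} and the Lipschitz bound.
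\end{proof}

Since $\Delta$ takes values in $E$, the map $\eta$ is linear modulo $E$. We shall also need a uniform version of the first assertion.

\begin{corollary}\label{uniform}
For every $\gamma>0$ there is $\beta>0$ such that $|\phi(\Delta(x,y))|\le\gamma$ whenever $x,y\in S_E$, $\phi\in B_{E^*}$ and $\phi(x-y)\ge\|x-y\|-\beta$.
\end{corollary}

\begin{proof}
Lemma \ref{limit} with $\Phi_n=\xi$ gives an infinitesimal isometry of the ultrapower of $E$. Suppose that $x_n,y_n,\phi_n$ are counterexamples for $\beta=1/n$. Then $\|x_n-y_n\|\ge\gamma$ by (I1), and $[x_n],[y_n],[\phi_n]$ contradict Proposition \ref{eta} in the ultrapower.
\end{proof}

The next estimate improves the regularity of $\eta$. It requires no smoothness of the norm.

\begin{proposition}\label{second}
Let $z\ne0$, $\phi\in J(z)$ and $h(a)=\phi(\eta(\pi(a,-z)))$. If $a\pm u\in\frac78B_E$, then
\[
|h(a+u)+h(a-u)-2h(a)|\le K\|u\|^{6/5}.
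\]
\end{proposition}

\begin{proof}
Assume $\|z\|=1$ and write $\|u\|=\theta^5>0$. Since $h$ is $K$-Lipschitz on $\frac78B_E$, we may suppose that $\theta$ is smaller than a suitable absolute constant. All $O$-constants in this proof are absolute.

Put $k=\pi(a,-z)$ and $k_\pm=\pi(a\pm u,-z)$. Write $a=k+tz$ and $\pi(a,z)=k+\ell z$, so that $t\ge\frac18$, $\ell-t\ge\frac18$ and $\ell\le2$. By Lemma \ref{ray}, $k_\pm=k\pm u+\lambda_\pm z$ with $\lambda_\pm=O(\theta^5)$. Let $\lambda=\lambda_++\lambda_-$ and
\[
w=\eta(k_+)+\eta(k_-)-2\eta(k)-\eta(\lambda z).
\]
Then $w\in E$ and $w=O(\theta^5)$. By \eqref{k1}, we have to show that $\phi(w)=O(\theta^6)$. Choose $e\in S_E$ with $w\in\R e$ and $\phi(e)\ge0$.

\emph{Step 1: three functionals.} Put $v=u/\ell$ and
\[
G(y,y')=\|y+y'\|+\|y-y'\|-2\|y\|\ge0 .
\]
The sum of $G(z+\theta e+jv,v)$ over $0\le j<\lceil\theta^{-3}\rceil$ telescopes and is at most $2\|v\|$. Hence $G(y_0,v)\le K\theta^8$ for some $y_0=z+\theta e+O(\theta^2)$. Apply Ekeland's variational principle \cite{Ek} on $E\times E$ with the norm $\theta^{-2}\|y\|+\theta^{-7}\|y'\|$. We obtain
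\[
z^*=z+\theta e+O(\theta^2),\qquad v^*=v+O(\theta^7)
\]
such that $(z^*,v^*)$ minimizes $G(y,y')+K\theta^6\|y-z^*\|+K\theta\|y'-v^*\|$.

Take $\phi_0\in J(z^*)$. Replacing $-2\|y\|$ by $-2\phi_0(y)$ gives a continuous convex function which is minimized at the same point. Put $z_\pm=z^*\mp v^*$. The sum rule for subdifferentials provides $\phi_\pm\in J(z_\pm)$ with
\begin{equation}\label{three}
\|\phi_++\phi_--2\phi_0\|=O(\theta^6),\qquad\|\phi_+-\phi_-\|=O(\theta).
\end{equation}
In particular $\|\phi_\pm-\phi_0\|=O(\theta)$.

\emph{Step 2: three chords.} Let $x=\pi(k+tz^*,z^*)$. Then $x=k+\ell^*z^*$ with $\ell^*=\ell+O(\theta)$. Put
\[
a_\pm=x-(\ell^*-t)z_\pm=a+O(\theta),\qquad k_\pm^*=\pi(a_\pm,-z_\pm).
\]
Thus $\phi_0\in J(x-k)$ and $\phi_\pm\in J(x-k_\pm^*)$. Moreover,
\[
a_\pm-(t-\lambda_\pm)z_\pm=k\pm\ell^*v^*+\lambda_\pm z_\pm=k_\pm-r_\pm,\qquad r_\pm=O(\theta^6).
\]
Therefore $k_\pm=\pi(a_\pm+r_\pm,-z_\pm)$, and Lemma \ref{ray} gives $k^*_\pm=k_\pm+O(\theta^6)$.

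\emph{Step 3: conclusion.} By \eqref{k2} and \eqref{three},
\[
\sum_\pm\phi_\pm\big(\eta(k_\pm^*)-\eta(k)\big)=(\phi_++\phi_--2\phi_0)\big(\eta(x)-\eta(k)\big)=O(\theta^6).
\]
Replacing $\phi_\pm$ by $\phi_0$ and $k^*_\pm$ by $k_\pm$ changes the left side by $O(\theta^6)$. Also $\phi_0(\eta(\lambda z))=\phi_0(\eta(\lambda z)-\eta(\lambda z^*))=O(\theta^6)$. Hence $\phi_0(w)=O(\theta^6)$. By (J1), $(\phi_0-\phi)(z^*-z)\ge0$, so $0\le\phi(e)\le\phi_0(e)+O(\theta)$. Multiplication by $\|w\|$ gives $\phi(w)=O(\theta^6)$.
\end{proof}

\begin{corollary}\label{affine}
Let $k\in S_E$ and $0<r\le\frac1{100}$. If finitely many points $x_i,y_i\in S_E\cap B(k,r)$ and scalars $c_i$ satisfy $\sum c_i(x_i-y_i)=0$, then
\[
\Big\|\sum c_i\big(\eta(x_i)-\eta(y_i)\big)\Big\|\le Kr^{1/5}\sum|c_i|\,\|x_i-y_i\|.
\]
\end{corollary}

\begin{proof}
The vector $w$ on the left lies in $E$. Take $b$ from Lemma \ref{cone}, put $z=b-k$, choose $\phi\in J(z)$, and define $h$ as in Proposition \ref{second}. By that proposition, for $a\in B(b,r)$ the limit
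\[
D_a(u)=\lim_j2^j\big(h(a+2^{-j}u)-h(a)\big)
\]
exists, and $|h(a+u)-h(a)-D_a(u)|\le K\|u\|^{6/5}$ for $\|u\|\le2r$. The same proposition, applied to both diagonals of a parallelogram in $\frac78B_E$, gives
\[
|h(a+u+v)-h(a+u)-h(a+v)+h(a)|\le K(\|u\|+\|v\|)^{6/5}.
\]
So $D_a$ is additive. As $h$ is Lipschitz, $D_a\in E^*$. Taking $v=b-a$ and $\|u\|=r$, we get $\|D_a-D_b\|\le Kr^{1/5}$. It follows that
\[
|h(a')-h(a)-D_b(a'-a)|\le Kr^{1/5}\|a'-a\|\qquad(a,a'\in B(b,r)).
\]
For $x\in S_E\cap B(k,r)$ we have $x+z\in B(b,r)$ and $\phi(\eta(x))=h(x+z)$. Thus $|\phi(w)|\le Kr^{1/5}\sum|c_i|\|x_i-y_i\|$, while $\|w\|\le6|\phi(w)|$.
\end{proof}

We can now differentiate $\eta$ along any supporting hyperplane.

\begin{lemma}\label{derivative}
For $k\in S_E$ and $f\in J(k)$ there is a linear map $R:E\to E^{**}$ with $\|R\|\le5$ and $Ru-\eta(u)\in E$ for all $u$. These maps have the following property. For every $\gamma>0$ there is $\beta>0$, independent of $k$ and $f$, such that $|\phi(Ru)|\le\gamma$ whenever $u\in S_E$, $|f(u)|\le\beta$ and $\phi\in J(u)$.
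\end{lemma}

\begin{proof}
Let $u\in\ker f$ be a unit vector. For $|t|<1$ write $\pi(tu,k)=tu+g(t)k$. The function $g$ is continuous and $1-|t|\le g(t)\le1$. For $0<\ell<1$, the difference $g(t+\ell)-g(t)$ therefore vanishes at some $t\in[-\ell,0]$. This gives $x,y\in S_E\cap B(k,2\ell)$ with $x-y=\ell u$.

By Corollary \ref{affine}, the quotients $(\eta(x)-\eta(y))/\ell$ converge as $\ell\to0$. Their limit $Ru$ has norm at most $2$, and for $\ell\le\frac1{200}$,
\begin{equation}\label{rate}
\|Ru-\eta(u)-\Delta(x,y)/\ell\|\le K\ell^{1/5}.
\end{equation}
In particular $Ru-\eta(u)\in E$. The same corollary shows that $\sum c_iRu_i=0$ whenever $\sum c_iu_i=0$. So $R$ extends linearly to $\ker f$, and we extend it to $E$ by $Rk=\eta(k)$. Then $\|R\|\le5$. Since $\eta$ is linear modulo $E$, the map $R-\eta$ has values in $E$.

Now let $u\in S_E$, $|f(u)|\le\beta<1$ and $\phi\in J(u)$. The normalization $u_0$ of $u-f(u)k$ is within $2\beta$ of $u$. Take $x,y$ as above with $x-y=\ell u_0$. By \eqref{k1} and \eqref{rate},
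\[
|\phi(Ru)|=|\phi(Ru-\eta(u))|\le14\beta+K\ell^{1/5}+|\phi(\Delta(x,y))|/\ell .
\]
Also $\phi(x-y)\ge\|x-y\|-2\beta$. Choose first $\ell$, and then $\beta$ by Corollary \ref{uniform}.
\end{proof}

\begin{theorem}\label{rigid}
Every infinitesimal isometry of a Banach space is linear.
\end{theorem}

\begin{proof}
We first construct, for each $\gamma>0$, a positively homogeneous $7$-Lipschitz map $\eta_\gamma:E\to E$ such that
\begin{equation}\label{almost}
\Delta_{\eta_\gamma}=\Delta,\qquad|\phi(\eta_\gamma(u))|\le2\gamma\quad(u\in S_E,\ \phi\in J(u)).
\end{equation}
If $\dim E<\infty$, take $\eta_\gamma=\eta$. Otherwise, the theorems of Dvoretzky and Bishop-Phelps provide, for each $N$, norm-attaining functionals $f_1,\dots,f_N\in S_{E^*}$ with $\|\sum\pm f_j\|\le2\sqrt N$ for all signs. Let $R_j$ and $\beta$ be given by Lemma \ref{derivative}, and put
\[
\eta_\gamma=\eta-\frac1N\sum_{j=1}^NR_j .
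\]
This map takes values in $E$. For $u\in S_E$, at most $2\sqrt N/\beta$ indices satisfy $|f_j(u)|>\beta$. Hence $|\phi(\eta_\gamma(u))|\le\gamma+10/(\beta\sqrt N)$ for $\phi\in J(u)$, and \eqref{almost} holds when $N$ is large.

On the ultrapower $\widehat E$ of $E$ define $\widehat\eta[u_n]=[\eta_{1/n}(u_n)]$. This vector field is Lipschitz and positively homogeneous. It therefore generates a group $(\Phi_t)_{t\in\R}$ of positively homogeneous bijections of $\widehat E$. By \eqref{almost}, for each $u\ne0$ some member of $J(u)$ vanishes at $\widehat\eta(u)$. By \eqref{almost} and Proposition \ref{eta}, for distinct $x,y\in S_{\widehat E}$ some member of $J(x-y)$ vanishes at $\widehat\eta(x)-\widehat\eta(y)$.

If $c$ is a $C^1$ curve avoiding $0$, then $\|c(t)\|$ is locally Lipschitz. Wherever its derivative exists, it equals $\phi(c'(t))$ for every $\phi\in J(c(t))$. Applied to $c(t)=\Phi_tx$, this shows that $\Phi_t$ preserves norms. Applied next to $c(t)=\Phi_tx-\Phi_ty$, it shows that $\Phi_t$ is an isometry of $S_{\widehat E}$ onto itself. By Theorem \ref{exact}, each $\Phi_t$ is linear, and so is $\widehat\eta=\frac{d}{dt}\Phi_t|_{t=0}$. On constant sequences $\Delta_{\widehat\eta}=\Delta$. Thus $\Delta=0$.
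\end{proof}

\section{Stability of the Mazur-Ulam property}

We now reduce the stability theorem to Theorem \ref{rigid}. The difficulty is to obtain (I1), which is done in Proposition \ref{key}.

Let $T_n:S_{E_n}\to S_{F_n}$ be $\eps_n$-isometries with $\eps_n\to0$ and $\delta_n=\delta(T_n)\to0$. Put $M_n=M(T_n)$, and let $\bE,\bF$ be the ultraproducts. Since $\|T_nx-T_ny\|\le3\|x-y\|+\eps_n\|x\|$, the formula $\bT[x_n]=[T_nx_n]$ defines a positively homogeneous map. It carries $S_\bE$ isometrically onto $S_\bF$. By Theorem \ref{exact}, $\bT$ is a surjective linear isometry, and consequently $\lim_\U M_n=0$.

Until the end of the proof of Theorem \ref{main} we suppress the index $n$. Vectors of $E,F$, functionals and numbers stand for sequences unless they are called fixed. Limits and the symbols $o,O$ refer to $\U$, and inequalities are understood to hold on a set in $\U$. Note that an $o$-estimate which holds for every sequence of choices is uniform in those choices.

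We write $\Delta=\Delta_T$, so that $\|\Delta(x,y)\|\le M\max\{\|y\|,\|x-y\|\}$. For $y\ne0$ put $y'=\|x\|y/\|y\|$. Then $\|y-y'\|\le\|x-y\|$, and $\Delta(y',y)$ equals $0$ or $\Delta(0,y-y')$. So \eqref{cocycle} gives
\begin{equation}\label{radial}
\|\Delta(x,y)\|\le\|\Delta(x,y')\|+3M\|x-y\|,\qquad\|x-y'\|\le2\|x-y\|.
\end{equation}

The first lemma says that $T$ is nearly additive at all scales above $\eps$. The use of smooth points of finite-dimensional subspaces goes back to Figiel \cite{Fi}.

\begin{lemma}\label{micro}
Let $r>0$ satisfy $\eps=o(r)$. If $x,y\in E$ are bounded and $x-y=O(r)$, then $\Delta(x,y)=o(r)$.
\end{lemma}

\begin{proof}
By \eqref{radial} and homogeneity we may assume $x,y\in S_E$. Since $M\to0$, we may also assume $r\to0$. In $\bE$ put
\[
k=[x]=[y],\qquad u=[(x-y)/r],\qquad v=\bT^{-1}[(Tx-Ty)/r].
\]
We must show that $u=v$. Apply Lemma \ref{cone} to $k$ and $u-v$, and let $V=\operatorname{span}\{k,b,u,v\}$. Choose $z\in V\cap B(b-k,\frac1{16})$ at which the norm of $V$ is differentiable. Represent $\pi(k+z,z)$ by $p\in S_E$, so that $[p]-k$ is a positive multiple of $z$. By (J2),
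\begin{align*}
\|p-y\|-\|p-x\|&=\phi(x-y),\\
\|Tp-Ty\|-\|Tp-Tx\|&=\psi(Tx-Ty),
\end{align*}
where both $[\phi]$ and $[\psi]\circ\bT$ belong to $J(z)$. These two functionals agree on $V$. The left sides differ by at most $2\eps=o(r)$, so $[\phi](u-v)=0$. Lemma \ref{cone} gives $u=v$.
\end{proof}

\begin{lemma}\label{dense}
$\delta=O(\eps)$.
\end{lemma}

\begin{proof}
Otherwise $\delta>0$ and $\eps=o(\delta)$. Choose $y\in S_F$ with $\operatorname{dist}(y,T(S_E))\ge\delta/2$, and $k\in S_E$ with $\|y-Tk\|\le2\delta$. By homogeneity there is $u\in E$ with $\|u\|\le2\delta$ and $\|y-Tk-Tu\|\le4\delta^2$. Lemma \ref{micro} gives $T(k+u)=y+o(\delta)$. Hence $\|k+u\|=1+o(\delta)$, and the normalization of $k+u$ is mapped within $o(\delta)$ of $y$. This contradicts the choice of $y$.
\end{proof}

In the next two statements we assume that
\begin{equation}\label{bad}
M>0\quad\text{and}\quad\eps=o(M).
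\end{equation}
Then Lemma \ref{micro} applies with $r=M$. By Lemma \ref{dense}, each bounded $y\in F$ has the form $Tx+o(M)$ with $\|x\|=\|y\|$. We call $\psi\in B_{F^*}$ \emph{adapted} to $z\ne0$ if $\psi(Tz)/\|z\|=1-O(M)$.

\begin{lemma}\label{flat}
Assume \eqref{bad}.
\begin{enumerate}
\item[(a)] If $d>0$ is fixed, $[y,x]$ is a $d$-deep chord in $E$, and $\psi$ is adapted to $x-y$, then $\psi(\Delta(x,y))=o(M)$.
\item[(b)] If $V\subset E$ is a subspace of dimension $1$ or $2$, there is a linear map $A:V\to F$ with $\|Au-Tu\|\le3M\|u\|$ on $V$, such that $\psi(Ae-Te)=o(M)$ whenever $e\in S_V$ and $\psi$ is adapted to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x-y=\ell e$ with $e\in S_E$ and $\ell\ge2d$. Put $W=\Delta(x,y)/\ell=O(M)$. We claim that
\begin{equation}\label{period}
\|Te+\zeta+W\|=\|Te+\zeta\|+o(M)\qquad\text{for every }\zeta=O(M)\text{ in }F.
\end{equation}
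Write $\zeta=Tz+o(M)$ with $z=O(M)$, and choose $t$ with $\|y+te\|\le1-d$. By Lemma \ref{ray}, the point
\[
x'=\pi\big(y+t(e+z),e+z\big)=y+\ell'(e+z)
\]
satisfies $x'-x=O(M)$ and $\ell'-\ell=O(M)$. Lemma \ref{micro} and \eqref{cocycle} give $\Delta(x',y)=\Delta(x,y)+o(M)$ and $T(e+z)=Te+\zeta+o(M)$. Therefore
\[
Tx'-Ty=\ell'(Te+\zeta+W)+o(M).
\]
The left side has norm $\ell'\|e+z\|+O(\eps)=\ell'\|Te+\zeta\|+o(M)$. This proves \eqref{period}.

By induction, $\|Te+jW\|=1+o(M)$ for each fixed $j\in\mathbb Z$. Thus $j\lim\psi(W)/M\le\lim(1-\psi(Te))/M<\infty$ for all $j\in\mathbb Z$. This forces $\psi(W)=o(M)$.

(b) Since $S_V$ is compact, there is a simple Borel map $g$ with $\|g-T\|\le\eps+M^2$ on $S_V$. For the map $A$ of Lemma \ref{average} we have, uniformly in $e\in S_V$,
\[
Ae-Te=\frac{\int(g(x_s)-g(y_s)-\ell_sTe)\,ds}{\int\ell_s\,ds},
\]
where the integrand in the numerator is $\Delta(x_s,y_s)+o(M)$. The denominator is at least $1$ by \eqref{length}, and $\|\Delta(x_s,y_s)\|\le2M$. This gives the norm estimate. For fixed $d$, the chords which are not $d$-deep have measure at most $d$. So (a) gives $|\psi(Ae-Te)|\le2dM+o(M)$, and $d$ is arbitrary.
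\end{proof}

\begin{proposition}\label{key}
Assume \eqref{bad}. Then $\|\Delta(x,y)\|\le KM\|x-y\|+o(M)$ for all bounded $x,y\in E$.
\end{proposition}

\begin{proof}
By \eqref{radial} and homogeneity it suffices to estimate $w=\Delta(k_1,k_2)$ for $k_1,k_2\in S_E$. Put $u=k_1-k_2$ and fix a number $\rho>\lim\|u\|$. We show that $\|w\|\le K\rho M+o(M)$. As $\|w\|\le2M$, we may assume $\rho\le\frac1{32}$. Put $y_i=Tk_i$, so that $\|y_1-y_2\|\le\rho$.

\emph{Step 1: a distant point.} Apply Lemma \ref{cone} in $F$ to $y_1$ and $w$, obtaining $b$ and $\sigma$. On $D=B(b,\frac1{16})$ define
\[
P(a)=\pi(a,a-y_1),\qquad\Lambda(a)=\|P(a)-y_2\|-\|P(a)-y_1\|.
\]
The map $P$ is $K$-Lipschitz and $|\Lambda|\le\rho$. Choose $a\in D$ at which $\Lambda(a)+100\rho\|a-b\|$ is within $M^2$ of its infimum. Then $\|a-b\|\le\frac1{32}$ and
\begin{equation}\label{min}
\Lambda(a')-\Lambda(a)\ge-100\rho\|a'-a\|-M^2\qquad(a'\in D).
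\end{equation}
Put $q=P(a)$ and choose $p\in S_E$ with $Tp=q+o(M)$. The chord $[y_1,q]$ contains $a$, and $[y_2,q]$ passes within $\rho$ of $a$. So both meet $\frac{13}{16}B_F$. Since $\bT$ is a linear isometry, both chords $[k_i,p]$ are $\frac18$-deep.

\emph{Step 2: a decomposition of $w$.} Put $z_i=p-k_i$, and take $A$ from Lemma \ref{flat}(b) for $V=\operatorname{span}\{z_1,z_2\}$. Let
\[
U_i=Tp-y_i-Az_i=\Delta(p,k_i)+(Tz_i-Az_i).
\]
Then $\|U_i\|\le8M$, and by Lemma \ref{flat},
\begin{equation}\label{kill}
\psi(U_i)=o(M)\qquad\text{whenever $\psi$ is adapted to $z_i$.}
\end{equation}
As $z_2-z_1=u$, we have $U_2-U_1=w+Tu-Au$. Take $\psi_1\in J(q-y_1)=J(a-y_1)$. It is adapted to $z_1$, because $Tz_1=q-y_1+O(M)$. With $\zeta=\sigma U_2$, Lemma \ref{cone} and \eqref{kill} give
\begin{equation}\label{west}
\|w\|/6\le\sigma\psi_1(w)\le\psi_1(\zeta)+3\rho M+o(M).
\end{equation}

\emph{Step 3: moving the point.} Write $q-y_1=\lambda(a-y_1)$ with $\lambda\ge1$. Put $a'=a+\zeta/\lambda\in D$ and $q'=P(a')$. Then $\|q'-q\|\le KM$, and $q'-y_1=(1+t)(q-y_1+\zeta)$ for some $t$. Since $\|q-y_1\|\ge\frac3{16}$, we get
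\[
|t|\le KM,\qquad q'-q=\zeta+t(q-y_1)+O(M^2).
\]
Take $\psi_2\in J(q'-y_2)$. It is adapted to $z_2$, so $\psi_2(\zeta)=o(M)$. Also $|(\psi_2-\psi_1)(q-y_1)|\le2\rho+O(M)$. By convexity of the norm,
\[
\Lambda(a')-\Lambda(a)\le(\psi_2-\psi_1)(q'-q)\le-\psi_1(\zeta)+K\rho M+o(M).
\]
Together with \eqref{min}, this gives $\psi_1(\zeta)\le K\rho M+o(M)$. Now apply \eqref{west}.
\end{proof}

Everything is in place for the main theorem.

\begin{theorem}\label{main}
There are absolute constants $C<\infty$ and $\delta_0>0$ with the following property. Let $E,F$ be real Banach spaces, let $\eps\ge0$, and let $T:S_E\to S_F$ be an $\eps$-isometry with $\delta(T)\le\delta_0$. Then $\delta(T)\le C\eps$ and
\[
\|T(x+y)-Tx-Ty\|\le C\eps\max\{\|x\|,\|y\|\}\qquad(x,y\in E).
\]
\end{theorem}

\begin{proof}
Otherwise there are $\eps_n$-isometries $T_n$ with $\delta_n\le1/n$ and $\max\{\delta_n,M_n\}>n\eps_n$. As $M_n\le4$, we have $\eps_n\to0$, so the preceding results apply. Lemma \ref{dense} shows that $M_n>n\eps_n$ on a set in $\U$. Hence \eqref{bad} holds.

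By Proposition \ref{key}, Lemma \ref{limit} applies to the maps $T_n/M_n$. Composing with $\bT^{-1}$, we obtain a positively homogeneous map $\xi:\bE\to\bE$ which satisfies (I1) and
\[
\Delta_\xi([x],[y])=\bT^{-1}[\Delta(x,y)/M].
\]
Let $x,y\in S_E$ with $[x]\ne[y]$. By (J2),
\[
\psi(\Delta(x,y))=\|Tx-Ty\|-\|T(x-y)\|=O(\eps)=o(M)
\]
for some $\psi$ with $[\psi]\circ\bT\in J([x]-[y])$. Thus (I2) holds, and $\xi$ is linear by Theorem \ref{rigid}. But the definition of $M$ provides $x,y\in B_E$ with $\|\Delta(x+y,y)\|\ge M/2$. So $\Delta_\xi\ne0$, a contradiction.
\end{proof}

We record three consequences. The first is the case $\eps=0$.

\begin{corollary}\label{gap}
Every isometric embedding $T:S_E\to S_F$ with $\delta(T)\le\delta_0$ is the restriction of a linear isometry of $E$ onto $F$.
\end{corollary}

\begin{corollary}
If $\dim E=m<\infty$ in Theorem \ref{main}, then some linear map $A:E\to F$ satisfies $\|Tx-Ax\|\le(C+2)m\eps$ for all $x\in S_E$.
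\end{corollary}

\begin{proof}
We may assume $\eps>0$. Apply Lemma \ref{average} to a simple Borel map $g$ within $2\eps$ of $T$. We have $\|g(x_s)-g(y_s)-\ell_sTe\|\le2C\eps+4\eps$, and \eqref{length} gives the estimate.
\end{proof}

Let $d_{GH}$ be the Gromov-Hausdorff distance. For $0<r\le1$, let $d_r(E,F)$ be the infimum of the Hausdorff distances between $B_E$ and $B_F$ over all linear isometric embeddings of $E$ and $F$ into a common $r$-normed quasi-Banach space. Thus $d_1$ is the Kadets distance. For $r<1$, Kalton and Ostrovskii \cite[Theorem 3.6]{KO} proved that
\begin{equation}\label{ko}
2^{1-2/r}d_{GH}(B_E,B_F)\le d_r(E,F)\le f_r\big(d_{GH}(B_E,B_F)\big)
\end{equation}
for some function $f_r$ tending to $0$ at $0$, and they asked for an explicit $f_r$. We find its optimal order, although not an explicit constant.

\begin{corollary}
For $0<r<1$ there is a constant $C_r$ such that all real Banach spaces $E,F$ satisfy
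\[
\tfrac13d_{GH}(S_E,S_F)\le d_{GH}(B_E,B_F)\le2^{2/r-1}d_r(E,F)\le C_r\,d_{GH}(S_E,S_F).
\]
In particular, $f_r$ can be taken linear.
\end{corollary}

\begin{proof}
Since $1+\|x\|=\sup_{y\in B_E}\|x-y\|$, a correspondence between the balls with distortion $\eps$ changes norms by at most $\eps$. Keep the pairs which have a member on a sphere, and move the other member to a nearest unit vector. This gives a correspondence between the spheres with distortion at most $3\eps$, and the first inequality follows. The second is part of \eqref{ko}.

For the third we use \cite[Theorem 2.6 and Proposition 3.3]{KO}, which give the following. Let $\sigma<1$, and let $\Phi:E\to F$ be homogeneous with $\frac12\|x\|\le\|\Phi x\|\le\|x\|$. Suppose that $\|\sum\Phi x_i\|\le\sigma\sum\|x_i\|$ whenever $x_1+x_2+x_3=0$, and that each $y\in F$ is within $\sigma\|y\|$ of some $\Phi x$ with $\|x\|\le\|y\|$. Then $d_r(E,F)\le C(r)\sigma$.

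If $d_{GH}(S_E,S_F)<\eps/2$, there is an $\eps$-isometry $T:S_E\to S_F$ with $\delta(T)\le\eps$. When $\eps$ is below an absolute constant, Theorem \ref{main} shows that $\Phi x=\frac12(Tx-T(-x))$ satisfies these hypotheses with $\sigma=(C+2)\eps$. For larger $\eps$ use $d_r\le1$.
\end{proof}

If $E$ has nontrivial type, then $d_1(E,F)\le C(E,r)\,d_r(E,F)$ for all $F$ by \cite[Theorem 3.7]{KO}. In that case the Kadets distance is also at most a constant, depending on $E$, times $d_{GH}(S_E,S_F)$.

The following examples show the limits of Theorem \ref{main}.

\begin{example}
The order $\eps$ is optimal in every space $E$ of dimension at least $2$. Given $0<\eps\le1$, alter the identity of $S_E$ by moving one point $x$ a distance $\eps$. The result is an $\eps$-isometry with $\delta(T)=0$ and $M(T)\ge\|Tx+T(-x)\|=\eps$.
\end{example}

\begin{example}\label{ex2}
Approximate additivity cannot be replaced by closeness to a linear map. The Mazur map $T:S_{\ell_p}\to S_{\ell_1}$ is a bijective $\eps_p$-isometry with $\eps_p\to0$ as $p\downarrow1$ \cite[Section 3]{KO}. A linear map $A$ with $\sup_{\|x\|=1}\|Tx-Ax\|<1$ would embed $\ell_p$ isomorphically into $\ell_1$, which is impossible.
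\end{example}

\begin{example}
One must have $\delta_0<1$. Indeed, $T(x_1,x_2,\dots)=(|x_1|,x_1,x_2,\dots)$ is a nonlinear isometric embedding of $S_{c_0}$ into itself with $\delta(T)=1$.
\end{example}

Theorem \ref{main} settles the dependence on $\eps$, but our method does not locate the threshold $\delta_0$. For linear embeddings, the lemma of Riesz shows that the threshold is $1$. We do not know whether this persists in general.

\begin{question}
Must an isometric embedding $T:S_E\to S_F$ with $\delta(T)<1$ be surjective?
\end{question}

\end{document}
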